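\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Crystallization in a scalar field equation]{Symmetry breaking and crystallization\\ in a scalar field equation with competing nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
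We describe the ground states of
$$-\Delta u+\omega u=\big(I_\alpha*|u|^p\big)|u|^{p-2}u-\big(I_\beta*|u|^p\big)|u|^{p-2}u\quad\text{in }\R^N$$
for large $\omega$, where $N\ge2$, $0<\beta<\alpha<N$, $2<p<2^*$, and $I_\alpha,I_\beta$ are Riesz potentials. In this whole range no ground state is radial. If $\beta>N-2$, ground states split into a diverging number of droplets. In dimensions two and three, under an explicit condition on $\alpha$ and $\beta$, we find the first two terms of the least energy, the second being the energy of a uniform Riesz gas. In the plane, using the recently proved universal optimality of the triangular lattice, we show that the droplets crystallize locally in this lattice.
\end{abstract}

\maketitle

\section{Introduction}

We study the shape of least energy solutions of
\begin{equation}\label{eq0}
-\Delta u+\omega u=\big(I_\alpha*F(u)\big)F'(u)-\big(I_\beta*G(u)\big)G'(u)\qquad\text{in }\R^N,
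\end{equation}
where $\omega>0$, $0\le\beta\le\alpha<N$, and $I_\gamma$ is the Riesz potential with symbol $|\xi|^{-\gamma}$. Thus $I_\gamma$ is a positive multiple of $|x|^{\gamma-N}$ if $\gamma>0$, and $I_0$ is the Dirac mass. The first term on the right is attractive and the second one is repulsive.

For $\alpha=\beta=0$ this is the scalar field equation of Berestycki and Lions \cite{BL}. Its least energy solutions are radial for essentially every nonlinearity \cite{CGM,BJM}. Without the repulsive term, \eqref{eq0} is the Choquard equation. For power nonlinearities its ground states are again radial and decreasing \cite{Lieb,MV}; see \cite{FLZ,XZZ} for recent symmetry and uniqueness theorems. A local repulsion ($\beta=0$) is compatible with symmetrization, see \cite{LM}.

The problem with two nonlocal terms was introduced by d'Avenia, Mederski and Pomponio \cite{dMP}. Under assumptions of Berestycki--Lions type they found a radial solution and, for $N=4$ or $N\ge6$, a sign-changing solution with a different imposed symmetry. This leaves open whether a least energy solution exists, and whether it is still a single radial bump. We show that the competition leads to a completely different picture, already for
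$$F(t)=G(t)=\tfrac1{\sqrt p}|t|^p,$$
that is, for the equation
\begin{equation}\label{eq}
-\Delta u+\omega u=\big((I_\alpha-I_\beta)*|u|^p\big)|u|^{p-2}u\qquad\text{in }\R^N.
\end{equation}

We always assume
$$N\ge2,\qquad 0<\beta<\alpha<N,\qquad 2<p<2^*,$$
where $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$. We put
$$s:=N-\beta,\qquad W:=I_\beta-I_\alpha,\qquad \sigma:=1-\frac\beta2+\frac{2+\beta}{2(p-1)} .$$
For a kernel $k$ let $D_k(\mu,\nu)=\iint k(x-y)\,d\mu(x)\,d\nu(y)$ and $D_k(\mu)=D_k(\mu,\mu)$, and write $D_\gamma$ for $D_{I_\gamma}$. The energy of \eqref{eq} is
$$\cK_\omega(u)=\int_{\R^N}\big(|\nabla u|^2+\omega u^2\big)\,dx+D_W(F(u)).$$
It is finite exactly on $X:=\{u\in H^1(\R^N):D_\beta(F(u))<\infty\}$. A \emph{solution} is a distributional solution in $X$. A \emph{ground state} is a nontrivial solution of least energy, and $c_\omega$ denotes this energy.

Two limit problems govern the regime $\omega\to\infty$. The macroscopic one is
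\begin{equation}\label{kappa}
-\kappa:=\inf\{D_W(\mu):\mu\text{ is a probability measure}\},
\end{equation}
and $\cM$ denotes its set of minimizers. The microscopic one is
\begin{equation}\label{estar}
e_*:=\inf_{U\in X\setminus\{0\}}\frac{\|U\|^2+D_\beta(F(U))}{\int F(U)},\qquad \|U\|^2:=\int\big(|\nabla U|^2+U^2\big),
\end{equation}
and $\cU$ denotes its set of nonnegative minimizers, which we call \emph{droplets}. Both $\kappa$ and $e_*$ are positive and finite. Our first result needs no further assumption.

\begin{Th}\label{Th1}
For every $\omega>0$ equation \eqref{eq} has a ground state, and every ground state has constant sign. Moreover:
\begin{enumerate}[label=(\alph*)]
\item for all large $\omega$, no ground state is radially symmetric about any point;
\item $c_\omega=\big(\frac{e_*^2}{4\kappa}+o(1)\big)\omega^\sigma$ as $\omega\to\infty$;
\item if $u_k$ are ground states with $\omega_k\to\infty$, then, up to translations and a subsequence, $\rho_k:=|u_k|^p/\|u_k\|_p^p$ converges narrowly to some $\mu\in\cM$. On the other hand, there are sets $A_k$ whose Lebesgue measure tends to zero such that $\int_{A_k}\rho_k\to1$.
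\end{enumerate}
\end{Th}

The results of \cite{dMP} apply to \eqref{eq} when $N\ge3$ and $\frac{2\beta}{N-2}<p\le\frac{N+\beta}{N-2}$. For large $\omega$, none of the solutions found there is a ground state.

The next theorem describes the fine structure behind (c). Given a positive ground state $u_k$, we write
\begin{equation}\label{resc}
\eps_k=\omega_k^{-1/2},\qquad u_k(x)=\eps_k^{-\frac{2+\beta}{2(p-1)}}\,\tilde v_k(x/\eps_k).
\end{equation}

\begin{Th}\label{Th2}
Let $\beta>N-2$. Then $\cU$ is nonempty and compact in $H^1(\R^N)$ up to translations. If $u_k$ are positive ground states with $\omega_k\to\infty$, then there are integers $n_k\asymp\omega_k^{s/2}$ and functions $w_{k,1},\dots,w_{k,n_k}$ such that
$$\Big\|\tilde v_k-\sum_{j=1}^{n_k}w_{k,j}\Big\|^2=o(n_k),\qquad \max_j\,\dist_{H^1}(w_{k,j},\cU)\to0 .$$
The $w_{k,j}$ are supported in nonoverlapping cubes of side at most $\log\omega_k$.
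\end{Th}

We denote the centres of these cubes by $x_{k,j}/\eps_k$, so that $x_{k,j}$ are the positions of the droplets of $u_k$. Their arrangement is decided by the second term of the energy. To identify it we assume
\begin{equation}\label{H}\tag{$H$}
N-2<\beta\le2\qquad\text{and}\qquad \alpha-\beta>\frac{\beta(N-\beta)}N .
\end{equation}
Then $N\in\{2,3\}$. The second inequality makes the self-attraction of one droplet negligible. Coulomb repulsion in $\R^3$ is included for $8/3<\alpha<3$, and in the plane \eqref{H} reads $\alpha>2\beta-\beta^2/2$. Put
$$m_*:=\max_{U\in\cU}\int F(U),\qquad \Theta(\mu):=\int\mu^{1+s/N}\,dx,\qquad\Theta_*:=\sup_{\mu\in\cM}\Theta(\mu),$$
and let $\Xi=\Xi(N,\beta)>0$ be the constant of the uniform Riesz gas, see Theorem \ref{ThCP}.

\begin{Th}\label{Th3}
Assume \eqref{H}. Then $\cM$ is bounded in $L^2(\R^N)$ and, as $\omega\to\infty$,
$$c_\omega=\frac{e_*^2}{4\kappa}\,\omega^\sigma\left[1-\left(\frac{\Xi\,\Theta_*}{\kappa}\Big(\frac{2\kappa m_*}{e_*}\Big)^{\beta/N}+o(1)\right)\omega^{-\frac{\beta(N-\beta)}{2N}}\right].$$
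Every limit $\mu$ in Theorem \ref{Th1}(c) satisfies $\Theta(\mu)=\Theta_*$.
\end{Th}

For $N=3$ and $\beta=2$, the number $-\Xi$ is, up to normalization, the energy of jellium \cite{LLS}. Finding the optimal arrangement is then Wigner's crystallization problem, which we do not address. In the plane we can go further. Let $\A$ be the triangular lattice of density one.

\begin{Th}\label{Th4}
Let $N=2$ and assume \eqref{H}. The decomposition in Theorem \ref{Th2} can be chosen so that the following holds for all $R>0$ and $\eta_0\in(0,1/4)$. For all but $o(n_k)$ indices $i$ there are a rotation $O$ and a length $l>0$ such that the set $S=\{O(x_{k,j}-x_{k,i})/l:1\le j\le n_k\}$ satisfies
$$S\cap B_R\subset\A+B_{\eta_0},\qquad \#\big(S\cap B_{\eta_0}(z)\big)=1\quad\text{for every }z\in\A\cap B_R .$$
\end{Th}

So the ground states of an autonomous, rotation invariant equation with a pure power nonlinearity are self-bound clusters of solitons with local crystalline order. The same is true for global minimizers of the energy at fixed mass.

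\begin{Cor}\label{Cor}
Let $p<2+2/\beta$. For all large $a$ the infimum $E(a)=\inf\{\cK_0(u):\|u\|_2^2=a\}$ is attained. Every minimizer is a ground state of \eqref{eq}, with a frequency that tends to infinity as $a\to\infty$. Hence Theorems \ref{Th1}--\ref{Th4} apply to these minimizers.
\end{Cor}

The closest earlier results concern liquid drop models. Dilute droplet phases in a container with a prescribed neutralizing background were analysed in \cite{KMN}, and Frank, Lewin and Seiringer \cite{FLS} identified the jellium term in that setting. Planar crystallization was recently obtained for point charges \cite{MS} and for liquid drops \cite{LD} on suitable tori. Problem \eqref{eq} has no container, no background and no sharp interface, and its macroscopic density is unknown and nonconstant. Symmetry breaking is also known for a Schr\"odinger--Poisson--Slater functional in a ball \cite{Ruiz} and for certain interaction energies \cite{Shu}. Problem \eqref{estar} is a Coulomb--Sobolev inequality, cf. \cite{BFV,MMV}, and problems like \eqref{kappa} are studied in \cite{SST,CDM}.

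Our approach is as follows. We cut functions along a random grid, in the spirit of the averaging over hyperplanes in \cite{FKN}. This rules out concentration on spheres for every $\beta>0$. For $s<2$ it also shows that truncating $I_\beta$ at distance $r$ changes $e_*$ by less than any power of $1/r$, which separates the energy of the droplets from their interaction. We then construct from the attractive term an effective background, through an obstacle problem. By a comparison principle, all small translates of this background lie below one fixed density. This allows us to use the floating crystal argument of \cite{LLS} without any smoothness or uniqueness of the minimizers of \eqref{kappa}. We never need uniqueness or nondegeneracy of droplets.

The proofs of Theorems \ref{Th1} and \ref{Th2} use only classical tools. Theorem \ref{Th3} uses a theorem of Cotar and Petrache \cite{CP}. Theorem \ref{Th4} also uses the sharp Gaussian minorants of the recent preprint \cite{OAI}, which proves the universal optimality of $\A$ conjectured in \cite{CK}. The passage from Gaussian to Riesz energies follows \cite{PS}, and Gaussian optimality was related to packing rigidity for periodic sets in \cite{FP}.

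Throughout, $\|\cdot\|_t$ is the norm of $L^t(\R^N)$, $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $|\nu|$ is the mass of a nonnegative measure. Functions are identified with measures. Narrow convergence is tested against bounded continuous functions. We use $\hat\nu(\xi)=\int e^{-ix\cdot\xi}d\nu$, so that $D_\gamma(\nu)=(2\pi)^{-N}\int|\xi|^{-\gamma}|\hat\nu|^2$. The letters $c,C$ stand for positive constants, and $\E$ for expectation.

\section{Functional setting and limit problems}

We start with some elementary facts. Since $\beta<\alpha$,
\begin{equation}\label{W}
\tfrac12I_\beta-C\le W\le I_\beta .
\end{equation}
Put $P_r(\nu):=\iint_{|x-y|<r}d\nu\,d\nu$. This quantity is comparable to $\sum_Q\nu(Q)^2$, where $Q$ runs over a grid of cubes of side $r$. Hence
\begin{equation}\label{doub}
P_{tr}(\nu)\le Ct^NP_r(\nu)\qquad\text{for }t\ge1 .
\end{equation}
On a unit cube, $(\int_QF(v))^{2/p}\le C\|v\|_{H^1(Q)}^2$. Separating the cubes with $\int_QF(v)\le\eta$ from the others, we get
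\begin{equation}\label{sob}
\int F(v)\le C\eta^{1-2/p}\|v\|^2+C\eta^{-1}P_1(F(v))\qquad\text{for every }\eta>0.
\end{equation}
In particular $e_*>0$. Finally, if $0\le v\in H^1(\R^N)$ and $-\Delta v\le Av^{p-1}$, then
\begin{equation}\label{moser}
\sup_{B_1(x)}v\le C\|v\|_{L^p(B_2(x))},
\end{equation}
where $C$ depends on $A$ and on an upper bound for $\|v\|_{L^p(B_2(x))}$. This is the local estimate for subsolutions \cite[Theorem 4.1]{HL}, since $v^{p-2}\in L^{p/(p-2)}$ and $p/(p-2)>N/2$.

\begin{Lem}\label{le:macro}
We have $0<\kappa<\infty$ and $\cM\ne\emptyset$. Let $W_k=\min\{W,\Lambda_k\}$ with $\Lambda_k\to\infty$, and let $\mu_k$ be probability measures. Then $\liminf D_{W_k}(\mu_k)\ge-\kappa$. If $D_{W_k}(\mu_k)\to-\kappa$, then, up to translations and a subsequence, $\mu_k$ converges narrowly to an element of $\cM$.
\end{Lem}

\begin{proof}
By \eqref{W} we have $\kappa<\infty$, and spreading out a smooth density shows that $\kappa>0$. Let $-\kappa'\le-\kappa$ be the limit of the infima of $D_{W_k}$ over probability measures, and take any sequence with $D_{W_k}(\mu_k)\to-\kappa'$. Since $W$ is bounded below and tends to zero at infinity, $\sup_x\mu_k(B_R(x))$ cannot tend to zero for every $R$. So, after translations and along a subsequence, $\mu_k\to\mu$ vaguely with $a:=|\mu|>0$.

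Choose $R_k\to\infty$ so slowly that $\mu_k|_{B_{R_k}}\to\mu$ narrowly and $\mu_k(B_{3R_k}\setminus B_{R_k})\to0$. All interactions involving this annulus, or joining its two sides, are bounded below by $-o(1)$. By lower semicontinuity,
$$-\kappa'\ge D_W(\mu)-\kappa'(1-a)^2\ge-\kappa a^2-\kappa'(1-a)^2 .$$
As $0<\kappa\le\kappa'$, this forces $a=1$, $\kappa'=\kappa$ and $\mu\in\cM$.
\end{proof}

\begin{Lem}\label{le:gs}
Every solution $u$ of \eqref{eq} is of class $C^2$, vanishes at infinity, and satisfies $\cK_\omega(u)=\max_{t\geq 0}\cK_\omega(tu)$. Ground states exist and have constant sign, and
\begin{equation}\label{minmax}
c_\omega=\inf_{u\in X\setminus\{0\}}\sup_{t>0}\cK_\omega(tu).
\end{equation}
\end{Lem}

\begin{proof}
For $u\in X$ the right-hand side of \eqref{eq} is locally integrable, because $|u|^{p-1}\le1+|u|^p$. If $u$ is a solution, Kato's inequality and \eqref{W} give $-\Delta|u|\le C|u|^{p-1}$. By \eqref{moser}, $u$ is bounded and vanishes at infinity. Then $W*|u|^p$ is bounded and H\"older continuous, so $u\in C^2$, and we may test the equation with $u$. This gives the first claim.

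Let $Q(u)=\int(|\nabla u|^2+\omega u^2)$ and $S=\sup\{-D_W(F(u)):Q(u)=1\}$. As above, $0<S<\infty$. Take a maximizing sequence $u_k$ and argue with the measures $F(u_k)$ as in Lemma \ref{le:macro}. After translations, $u_k\rightharpoonup u\ne0$. Multiplying $u_k$ by a cut-off that vanishes on $B_{2R_k}$ and equals one outside $B_{3R_k}$, we obtain functions with $Q\le1-Q(u)+o(1)$. Hence
$$S\le-D_W(F(u))+S(1-Q(u))^p\le S\big(Q(u)^p+(1-Q(u))^p\big).$$
Thus $Q(u)=1$ and $u$ is a maximizer. For $\psi\in C_c^\infty$, the map $t\mapsto D_W(F(u+t\psi))$ is differentiable by dominated convergence. So a multiple of $u$ solves \eqref{eq}.

The quantity $\sup_t\cK_\omega(tu)$ is a decreasing function of $-D_W(F(u))/Q(u)^p$, and it is infinite when this quotient is nonpositive. Together with the first claim this proves existence and \eqref{minmax}. If $u$ is a ground state, so is $|u|$, and $|u|>0$ by the strong maximum principle.
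\end{proof}

We turn to the microscopic problem. For $0<r\le\infty$ let $D^r$ be the form with kernel $I_\beta\one_{B_r}$, and for $v\in X$ set
$$Y_r(v):=\|v\|^2+D^r(F(v))-e_*\int F(v).$$
Then $Y_r$ increases with $r$, and $Y_\infty\ge0$. Let $\theta(r)\in[0,e_*]$ be the least constant such that $Y_r(v)\ge-\theta(r)\int F(v)$ on $X$.

\begin{Lem}\label{le:cut}
Let $v\in X$, $\rho=F(v)$, $M=\int\rho$, $L\ge1$ and $r\ge\sqrt NL$. Shift a grid of cubes $Q$ of side $L$ by a vector uniformly distributed in $[0,L]^N$, and put $w_Q=\min\{1,\dist(\cdot,Q^c)\}\,v$. Then
\begin{equation}\label{cut}
\E\sum_QY_\infty(w_Q)+\frac cL\iint_{|x-y|<L}|x-y|^{1-s}\rho(x)\rho(y)\le Y_r(v)+\frac CL(\|v\|^2+M).
\end{equation}
In particular, $\theta(r)\le C/r$.
\end{Lem}

\begin{proof}
A given point lies within distance one of the faces of the grid with probability at most $C/L$. Therefore
\begin{equation}\label{cut2}
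\E\Big\|v-\sum_Qw_Q\Big\|^2\le\frac CL\|v\|^2,\qquad \E\Big(M-\sum_Q\int F(w_Q)\Big)\le\frac CLM,
\end{equation}
and $\E\sum_Q\|w_Q\|^2\le(1+C/L)\|v\|^2$. Points of the same cube are at distance less than $r$. Two points with $|x-y|<L$ lie in different cubes with probability at least $c|x-y|/L$. This gives \eqref{cut}. For the last claim note that $Y_r(v)\le0$ implies $\|v\|^2\le e_*M$.
\end{proof}

\begin{Lem}\label{le:rad}
Let $v_k\in X$ be radial and uniformly bounded, with $M_k=\int F(v_k)\to\infty$, and let $r_k\to\infty$. Then $\liminf Y_{r_k}(v_k)/M_k>0$.
\end{Lem}

\begin{proof}
Otherwise $Y_{r_k}(v_k)\le o(M_k)$ along a subsequence, and so $\|v_k\|^2\le CM_k$. Put $\rho_k=F(v_k)$. By \eqref{sob}, $P_1(\rho_k)\ge cM_k$.

Fix a large $L$. If $|x|\ge L$, the sphere $\{|y|=|x|\}$ contains at least $cL^{N-1}$ points that are $2$-separated and whose distance from $x$ lies between $L/4$ and $L/2$. The unit balls around these points all have mass $\rho_k(B_1(x))$. Hence
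$$\iint_{|x-y|<L}|x-y|^{1-s}\rho_k(x)\rho_k(y)\ge cL^{N-s}\big(P_1(\rho_k)-CL^N\big)\ge cL^\beta M_k$$
for large $k$. By \eqref{cut}, the left-hand side is at most $CM_k$ for large $k$, with $C$ independent of $L$. This is a contradiction if $L$ is large enough.
\end{proof}

The next estimate is the key to the separation of scales.

\begin{Lem}\label{le:trunc}
If $s<2$ and $\gamma=\min\{1,2-s\}$, then $\theta(r)\le C\exp(-cr^\gamma)$.
\end{Lem}

\begin{proof}
Let $r$ be large and $\theta(r)>0$. Let $\lambda$ be the infimum of $(\|v\|^2+D^r(F(v)))/\int F(v)$ over $H_0^1(B_T)\setminus\{0\}$. Then $\lambda\downarrow e_*-\theta(r)$ as $T\to\infty$, and we take $T$ so large that $\lambda\le e_*$. Along a minimizing sequence, $\int F(v)$ is bounded below by the Sobolev inequality. It is bounded above because $D^r(F(v))\ge c_T(\int F(v))^2$. So there is a minimizer $v\ge0$. Put $\rho=F(v)$ and $M=\int\rho$.

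Comparing $v$ with $(v-t\psi)_+$, where $0\le\psi\in H^1(\R^N)$ and $t\downarrow0$, we get
$$-\Delta v+v\le Av^{p-1}\quad\text{in }\R^N,\qquad A=\sqrt p\,e_*/2 .$$
Fix $h>0$ with $\max\{A,e_*\}h^{p-2}\le1/2$. By \eqref{moser} there is $\eta>0$ such that $\rho(B_2(x))\le\eta$ implies $v\le h$ on $B_1(x)$. None of the constants below depends on $r$ or $T$.

Let $L=r/\sqrt N$. Since $Y_r(v)\le0$, we have $P_1(\rho)\le CM$, and \eqref{cut} gives $P_L(\rho)\le CL^{1-\gamma}M$. Also $\int_{\{v\le h\}}\rho\le h^{p-2}\|v\|^2\le M/2$. Hence there is a point, which we take as the origin, with
$$\rho(B_2)>\eta,\qquad \rho(B_L)\le CL^{1-\gamma}.$$
By the pigeonhole principle, $B_{L/2}\setminus B_{L/4}$ contains an annulus $\{||x|-R|<d+2\}$ of mass at most $\eta$, with $d\ge cL^\gamma$. On $\{||x|-R|\le d\}$ we have $v\le h$, and so $-\Delta v+v/2\le0$. Comparison with $h\cosh(\frac{|x|-R}2)/\cosh(\frac d2)$ and Caccioppoli's inequality give
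$$\tau:=\int_{R<|x|<R+1}(|\nabla v|^2+v^2)\le Cr^Ne^{-d}.$$

Let $\chi$ be a cut-off equal to one on $B_R$ and to zero outside $B_{R+1}$. The functional $\|\cdot\|^2+D^r(F(\cdot))-\lambda\int F(\cdot)$ vanishes at $v$, and the sum of its values at $\chi v$ and $(1-\chi)v$ is at most $C\tau$. The second value is nonnegative. The first one is at least $(e_*-\lambda)\eta$, because the support of $\chi v$ has diameter less than $r$. Thus $e_*-\lambda\le C\tau$, and we let $T\to\infty$.
\end{proof}

Let $s<2$. For $1\le t\le r$ we have $(D^r-D^t)(F(v))\le Y_r(v)+\theta(t)\int F(v)$. Summing over dyadic shells gives, for $1\le R\le r<\infty$,
\begin{equation}\label{pairs}
P_r(F(v))-P_R(F(v))\le\vartheta(R)\int F(v)+Cr^s\,Y_r(v)_+ ,
\end{equation}
where $\vartheta(R):=C\sum_{j\ge0}(2^jR)^s\theta(2^jR)$ decays faster than any power.

\begin{Lem}\label{le:drop}
Let $s<2$. Then $\cU$ is nonempty and compact up to translations, and $F(U)$ has finite moments of all orders for $U\in\cU$.

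Suppose that $0\le v_k\in X$, $M_k=\int F(v_k)>0$, $r_k\to\infty$ and $Y_{r_k}(v_k)\le o(M_k)$. If $L_k\to\infty$ slowly enough, there is a grid of side $L_k$ and a finite subfamily $(w_{k,j})_j$ of the functions $w_Q$ of Lemma \ref{le:cut} such that
$$\max_j\dist_{H^1}(w_{k,j},\cU)\to0,\qquad\sum_j\int F(w_{k,j})=(1-o(1))M_k,\qquad\Big\|v_k-\sum_jw_{k,j}\Big\|^2=o(M_k).$$
Moreover, the $F(v_k)$-mass within distance $\sqrt{L_k}$ of the faces of the grid is $o(M_k)$.
\end{Lem}

\begin{proof}
Put $m(w)=\int F(w)$ and $S_R(w)=\iint_{|x-y|\ge R}F(w(x))F(w(y))$.

{\bf Step 1:} \emph{if $0\le w_k\neq0$, $Y_\infty(w_k)=o(m(w_k))$ and $\lim_{R\to\infty}\limsup_kS_R(w_k)/m(w_k)=0$, then, up to translations and a subsequence, $w_k$ converges in $H^1$ to a droplet.}

We have $\|w_k\|^2+D_\beta(F(w_k))\le Cm(w_k)$. The Sobolev inequality gives $m(w_k)\ge c$, and the bound $m(w)^2\le CR^sD_\beta(F(w))+S_R(w)$ gives $m(w_k)\le C$. By the assumption on $S_R$, the measures $F(w_k)$ are tight after translations. So a weak limit $U$ of $w_k$ satisfies $m(U)=\lim m(w_k)>0$. Lower semicontinuity and $Y_\infty(U)\ge0$ yield $Y_\infty(U)=0$ and $\|w_k\|\to\|U\|$.

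{\bf Step 2:} \emph{the decomposition.}

We have $\|v_k\|^2\le CM_k$. Take $\sqrt NL_k\le r_k$ with $L_k^sY_{r_k}(v_k)_+=o(M_k)$. By \eqref{cut} and \eqref{cut2} there are $\eta_k\to0$ and grids for which each of the quantities
$$\sum_QY_\infty(w_Q),\qquad M_k-\sum_Qm(w_Q),\qquad\Big\|v_k-\sum_Qw_Q\Big\|^2,$$
as well as the mass near the faces, is at most $\eta_kM_k$. By \eqref{pairs} with $r=\sqrt NL_k$, we may also assume that $\sum_QS_R(w_Q)\le(\vartheta(R)+\eta_k)M_k$ for all $R\ge1$.

Choose $R_i$ with $\vartheta(R_i)\le4^{-i}$, and $i_k\to\infty$ with $2^{i_k}\eta_k\le1$. Then $Z_Q:=\sum_{i\le i_k}2^iS_{R_i}(w_Q)$ satisfies $\sum_QZ_Q\le CM_k$. For fixed $A$, keep those nonzero $w_Q$ for which
$$Z_Q\le A\,m(w_Q),\qquad Y_\infty(w_Q)\le\sqrt{\eta_k}\,m(w_Q).$$
They carry mass at least $(1-C/A-o(1))M_k$, and by Step 1 they approach $\cU$ uniformly. Now let $A\to\infty$ slowly with $k$. Since $\|w_Q\|^2\le Y_\infty(w_Q)+e_*m(w_Q)$, the discarded functions have total squared norm $o(M_k)$.

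{\bf Step 3:} \emph{the set $\cU$.}

Step 2 applied to a minimizing sequence for \eqref{estar} shows that $\cU\ne\emptyset$. If $U\in\cU$, then $Y_r(U)\le0$ for all $r$, so \eqref{pairs} gives $S_R(U)\le\vartheta(R)m(U)$. This bounds the moments, and compactness follows from Step 1. In particular the masses of droplets are bounded away from zero, so the families in Step 2 are finite.
\end{proof}

In the rest of this section $\beta\le2$. Let $T_t$ be the kernel with symbol $e^{-t|\xi|^\beta}$. It is a smooth positive probability density, and $T_1+|\nabla^2T_1|\le C(1+|x|)^{-N-\beta}$. We set
\begin{equation}\label{Kt}
K_t:=I_\beta*T_t=\int_t^\infty T_\tau\,d\tau\le\min\{I_\beta,\,Ct^{-s/\beta}\}.
\end{equation}
Let $\cC$ be the cone of finite nonnegative measures with finite $D_\beta$. By homogeneity,
$$\Phi(\nu):=D_W(\nu)+\kappa|\nu|^2\ge0\qquad\text{on }\cC .$$

\begin{Lem}\label{le:L2}
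The set $\cM$ is bounded in $L^2(\R^N)$.
\end{Lem}

\begin{proof}
For $\mu\in\cM$, the inequality $\Phi(\mu)\le\Phi(\mu*T_t)$ reads
$$\int(|\xi|^{-\beta}-|\xi|^{-\alpha})(1-e^{-2t|\xi|^\beta})|\hat\mu|^2\le0.$$
Dividing by $t$ and using Fatou's lemma, we get $\int_{|\xi|>1}(1-|\xi|^{\beta-\alpha})|\hat\mu|^2\le\int_{|\xi|<1}|\xi|^{\beta-\alpha}$.
\end{proof}

Fix $p_0$ with $\frac N{N-\alpha+\beta}<p_0<\frac N\beta$, and consider the Banach lattice $\cY:=(L^1\cap L^2)+(L^{p_0}\cap L^\infty)$. Functions in the first summand have finite $D_\beta$. For functions in the second summand, the potential $I_\beta*f$ is continuous and vanishes at infinity. In particular
\begin{equation}\label{Yb}
|D_\beta(f,\nu)|\le C\|f\|_\cY\big(D_\beta(\nu)^{1/2}+|\nu|\big).
\end{equation}
For $0\le f\in\cY$ consider the obstacle functional
$$L_f(\nu):=D_\beta(\nu)+2\kappa|\nu|-2D_\beta(f,\nu),\qquad\nu\in\cC .$$

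\begin{Lem}\label{le:obst}
The functional $L_f$ has a unique minimizer $\cB(f)$, and $\cB(f)\in L^1\cap L^2$. If $f_1\le f_2$, then $\cB(f_1)\le\cB(f_2)$. If $f_j\ge f$ and $f_j\to f$ in $\cY$, then $\cB(f_j)\to\cB(f)$ in $L^1$, and $\cB(f_j)$ is bounded in $L^2$.
\end{Lem}

\begin{proof}
Write $I_\beta*f$ as the sum of a function in $\dot H^{\beta/2}$ and a continuous function $\psi$ that vanishes at infinity and satisfies $|\psi|\le\kappa/2$. Then $L_f(\nu)$ is the sum of $D_\beta(\nu)$, of a linear functional continuous in the norm $D_\beta^{1/2}$, and of $2\int(\kappa-\psi)d\nu$. So $L_f$ controls energy and mass, is lower semicontinuous along vaguely convergent sequences of bounded energy, and is strictly convex. Hence it has a unique minimizer, and every minimizing sequence converges to it vaguely, with convergence of the masses.

For $b=\cB(f)$, the inequality $L_f(b)\le L_f(b*T_t)$ and \eqref{Kt} give
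$$\int_0^t\|b*T_\tau\|_2^2\,d\tau\le\int_0^t\!\!\int f\,(b*T_\tau)\,dx\,d\tau\le\|f\|_\cY\int_0^t\big(\|b*T_\tau\|_2+|b|\big)\,d\tau .$$
Dividing by $t$ and letting $t\to0$, we find $\|b\|_2^2\le\|f\|_\cY^2+2\|f\|_\cY|b|$.

To prove monotonicity, let $\tau>0$ and let $b_i$ minimize $L_{f_i}+\tau\|\cdot\|_2^2$. Then
$$\tau b_i=(z_i-\kappa)_+\quad\text{a.e.},\qquad z_i:=I_\beta*(f_i-b_i).$$
Put $g=(f_1-b_1)-(f_2-b_2)$. Then $g_+\le(b_2-b_1)_+$ has finite energy. Almost everywhere on $\{g>0\}$ we have $b_2>b_1$, hence $z_2>z_1$, that is, $I_\beta*g_+\le I_\beta*g_-$. We now use the domination principle, valid for $\beta\le2$ \cite[Theorems 1.27 and 1.29]{La}: if $\nu\geq0$ has finite energy, $\nu'\geq0$, and $I_\beta*\nu\le I_\beta*\nu'$ holds $\nu$-a.e., then it holds everywhere. It gives $z_1\le z_2$, and so $b_1\le b_2$. Mollifying $\cB(f_i)$ shows that $b_i$ is a minimizing family for $L_{f_i}$ as $\tau\to0$. Therefore $\cB(f_1)\le\cB(f_2)$.

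Finally, if $f_j\to f$, then by \eqref{Yb} the sequence $\cB(f_j)$ is minimizing for $L_f$. So its masses converge. As $\cB(f_j)\ge\cB(f)$, this is convergence in $L^1$.
\end{proof}

\section{Proofs of the main results}

Let $\eps=\omega^{-1/2}$. If $u$ and $v$ are related as in \eqref{resc}, then
\begin{equation}\label{scal}
\cK_\omega(u)=\omega^\sigma\eps^s\cJ_\eps(v),\qquad\cJ_\eps(v):=\|v\|^2+D_{W_\eps}(F(v)),
\end{equation}
where $W_\eps=\eps^sW(\eps\,\cdot)=I_\beta-\eps^{\alpha-\beta}I_\alpha$. We write $\bar c_\eps=\omega^{-\sigma}c_\omega$.

Let $e_U$ denote the quotient in \eqref{estar}. We call $U$ \emph{balanced} if $t=1$ minimizes $t\mapsto e_{tU}$. Every nonzero $U\in X$ has a balanced multiple. For balanced $U$, with $m=\int F(U)$, differentiation gives
\begin{equation}\label{bal}
\tfrac12e_Um=(1-\tfrac1p)\|U\|^2,\qquad\tfrac12e_Um-D_\beta(F(U))=\tfrac1p\|U\|^2 .
\end{equation}

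\begin{Lem}\label{le:up}
Let $U\ge0$ be balanced, $n=\lceil e_U/(2\kappa m\eps^s)\rceil$, and $\varrho=m^{-1}\eps^{-N}F(U(\cdot/\eps))$. Suppose that random points $x_1,\dots,x_n$ satisfy
$$\frac1{n^2}\,\E\sum_{i\ne j}D_W\big(\varrho(\cdot-x_i),\varrho(\cdot-x_j)\big)\le-\kappa(1+\eta_\eps),$$
where $\eta_\eps\to0$. Then $\bar c_\eps\le\frac{e_U^2}{4\kappa}\big(1-\eta_\eps+O(\eta_\eps^2+\eps^s)\big)$.
\end{Lem}

\begin{proof}
Fix a realization for which the inequality holds, and put $v=(\sum_iU(\cdot-x_i/\eps)^p)^{1/p}$. Then $F(v)=\sum_iF(U(\cdot-x_i/\eps))$. Since $p\ge2$, the Cauchy--Schwarz inequality gives $\|v\|^2\le n\|U\|^2$. Dropping the self-attraction of each bump, we obtain
$$\cJ_\eps(tv)\le n\Big[t^2\|U\|^2-t^{2p}\big(n\eps^sm^2\kappa(1+\eta_\eps)-D_\beta(F(U))\big)\Big].$$
By \eqref{bal}, the coefficient of $-t^{2p}$ is $\frac1p\|U\|^2+\frac12e_Um\,\eta_\eps+O(\eps^s)$. So the maximum of the bracket is $\frac12e_Um\,(1-\eta_\eps+O(\eta_\eps^2+\eps^s))$, and we conclude by \eqref{minmax}.
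\end{proof}

\begin{proof}[Proof of Theorems \ref{Th1} and \ref{Th2}]
Existence and constant sign were proved in Lemma \ref{le:gs}. In Lemma \ref{le:up} take independent points with a common law $\mu\in\cM$. The expectation there equals $(1-\frac1n)D_W(\mu*\varrho)$, which tends to $-\kappa$ by Plancherel's theorem. Minimizing over $U$ gives
\begin{equation}\label{up1}
\limsup_{\eps\to0}\bar c_\eps\le e_*^2/(4\kappa).
\end{equation}

Let $u_k$ be positive ground states with $\omega_k\to\infty$. We mostly omit the index $k$. Define
$$M:=\frac{e_*}{2\kappa\eps^s},\qquad r:=\eps^{-\beta/(2N)},$$
and let $v=t_k\tilde v$, with $t_k>0$ chosen so that $\int F(v)=M$. From now on
$$\rho=M^{-1}\eps^{-N}F(v(\cdot/\eps))$$
is the probability density of Theorem \ref{Th1}(c). Since $\eps r\to0$, with $\Lambda=(\eps r)^{-s/2}$ we have, uniformly on $\R^N$,
$$W_\eps\ge(1-o(1))I_\beta\one_{B_r}+\eps^s\min\{W(\eps\,\cdot),\Lambda\}.$$
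Therefore
$$\bar c_\eps\ge\eps^s\cJ_\eps(v)\ge(1-o(1))\frac{e_*}{2\kappa}\Big(e_*+\frac{Y_r(v)}M\Big)+\frac{e_*^2}{4\kappa^2}D_{\min\{W,\Lambda\}}(\rho).$$
By Lemmas \ref{le:macro} and \ref{le:cut}, the lower limit of the right-hand side is at least $e_*^2/(4\kappa)$. In view of \eqref{up1}, this proves (b). It also shows that
\begin{equation}\label{Ysmall}
Y_r(v)=o(M),
\end{equation}
and that, up to translations and a subsequence, $\rho\to\mu\in\cM$ narrowly. Moreover
$$\frac{pt_k^2-t_k^{2p}}{p-1}=\frac{\cJ_\eps(v)}{\cJ_\eps(\tilde v)}\to1,$$
so $t_k\to1$.

By \eqref{Ysmall}, $\|v\|^2\le CM$. Hence the set $\{v(\cdot/\eps)>h\}$ has measure at most $Ch^{-2}\eps^\beta$, and its complement has $\rho$-mass at most $Ch^{p-2}$. Letting $h\to0$ slowly completes the proof of (c).

The function $\tilde v$ solves $-\Delta\tilde v+\tilde v=V\tilde v^{p-1}$, where by \eqref{W}
$$V=-W_\eps*\tilde v^p\le C-\tfrac12I_\beta*\tilde v^p .$$
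At a maximum point $x_0$ of $\tilde v$ we have $V(x_0)>0$. Hence $\int_{B_2(x_0)}\tilde v^p\le C$, and \eqref{moser} gives
\begin{equation}\label{bdd}
\|v\|_\infty\le C .
\end{equation}
Now (a) follows from \eqref{Ysmall}, \eqref{bdd} and Lemma \ref{le:rad}. Theorem \ref{Th2} follows from \eqref{Ysmall}, Lemma \ref{le:drop} and $t_k\to1$, since the masses of droplets lie between two positive constants.
\end{proof}

For the second term we use the following result. The intensity of a random finite configuration $\{x_i\}$ is the measure $\E\sum_i\delta_{x_i}$.

\begin{Th}[{\cite[Theorem 1.1]{CP}}]\label{ThCP}
There is $\Xi=\Xi(N,\beta)>0$ with the following property. Let $0\le g\in L^1\cap L^{1+s/N}$, $g\neq0$. The infimum of $q^2\,\E\sum_{i\ne j}I_\beta(x_i-x_j)$ over random finite configurations of intensity $g/q$ equals
$$D_\beta(g)-(\Xi+o(1))\,q^{\beta/N}\Theta(g)\qquad\text{as }q\to0 .$$
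If $|g|=1$ and $q=1/n$, the same expansion holds for configurations of exactly $n$ points.
\end{Th}

\begin{proof}[Proof of Theorem \ref{Th3}]
The $L^2$ bound is Lemma \ref{le:L2}, and it gives $\Theta_*<\infty$. We keep the notation of the previous proof, with $\rho\to\mu\in\cM$. We may pass to subsequences freely.

Let $\rho_j=M^{-1}\eps^{-N}F(w_{k,j}(\cdot/\eps))$ be the rescaled droplets, so that $\sum_j\rho_j\le\rho$. Choose $q=(m_*+o(1))/M$ with $|\rho_j|\le q$ for all $j$, and put
$$\ell:=q^{1/N},\qquad\delta:=\ell^\beta=q\ell^{-s},\qquad\bar r:=\eps r.$$
The length $\ell$ is the typical distance between droplets. We have
\begin{equation}\label{scales}
q\asymp\eps^s,\quad\delta\asymp(\eps/\ell)^s,\quad\eps\ll\bar r\ll\ell,\quad\delta r^s\to0,\quad\eps^{\alpha-\beta}=o(\delta),\quad\theta(r)=o(\delta).
\end{equation}
The last two relations come from \eqref{H} and Lemma \ref{le:trunc}. Each $\rho_j$ has support of diameter at most $\bar r$. By the choice of $M$,
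\begin{equation}\label{Z}
\bar c_\eps\ge\eps^s\cJ_\eps(v)=\frac{e_*^2}{4\kappa^2}(\kappa+Z),\qquad Z:=y+\Phi(\rho)-D^{\bar r}(\rho),\qquad y:=\frac{2\kappa}{e_*}\frac{Y_r(v)}M ,
\end{equation}
and $y\ge-o(\delta)$.

\medskip
{\bf Step 1:} \emph{the upper bound.}

Take $\mu_0\in\cM$ and $U\in\cU$ of mass $m_*$, and let $n$ and $\varrho$ be as in Lemma \ref{le:up}. Then $nq\to1$. Take $n$ random points that are almost optimal in Theorem \ref{ThCP} for $g=\mu_0$. Since $s<2$, we can choose $\lambda=o(\ell)$ with $(\eps/\lambda)^2=o(\delta)$. Displace the points by independent vectors with law $T_t$, where $t=\lambda^\beta=o(\delta)$.

After averaging over the displacements, the repulsion between two bumps is given by the kernel $K_{2t}*\varrho*\varrho(-\,\cdot)$. The density $\varrho*\varrho(-\,\cdot)$ is even, and its $j$-th absolute moment is $O(\eps^j)$. Also $|\nabla^2K_{2t}(x)|\le C\lambda^{-2}(\lambda+|x|)^{-s}$. By Taylor's formula and \eqref{Kt}, this kernel is at most $(1+C\eps^2/\lambda^2)I_\beta$. So the repulsive part of the expectation in Lemma \ref{le:up} is at most
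$$D_\beta(\mu_0)-\Xi\,\Theta(\mu_0)\delta+o(\delta).$$
By convexity of $D_\alpha$, the attractive part is at least
$$D_\alpha(\mu_0*T_t*\varrho)-\tfrac1nD_\alpha(\varrho)\ge D_\alpha(\mu_0)-C(t+\eps^\beta+\eps^{\alpha-\beta})=D_\alpha(\mu_0)-o(\delta).$$
Here we used $1-|\hat\varrho|^2\le C(\eps|\xi|)^\beta$ and $\int|\xi|^{\beta-\alpha}|\hat\mu_0|^2<\infty$. Since $\mu_0$ is arbitrary, Lemma \ref{le:up} gives
\begin{equation}\label{up2}
\bar c_\eps\le\frac{e_*^2}{4\kappa^2}\big(\kappa-\Xi\,\Theta_*\delta+o(\delta)\big),\qquad\text{hence}\qquad Z\le-\Xi\,\Theta_*\delta+o(\delta).
\end{equation}

\medskip
{\bf Step 2:} \emph{we have}
\begin{equation}\label{apr}
P_t(\rho)\le Ct^N\quad\text{for }t\ge\ell,\qquad\qquad P_{\bar r}(\rho)-\sum_j|\rho_j|^2=o(q).
\end{equation}

By \eqref{bdd}, $\rho\le Cq\eps^{-N}$. By \eqref{pairs},
\begin{equation}\label{pairs2}
P_{\bar r}(\rho)-P_{\eps R}(\rho)\le Cq\big(\vartheta(R)+r^sy_+\big)\qquad\text{for }1\le R\le r.
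\end{equation}
Put $A=1+P_\ell(\rho)/q$. By \eqref{doub}, $P_t(\rho)\le CAt^N$ for $t\ge\ell$, and a Gaussian majorant gives $\int_{|\xi|\le1/\ell}|\hat\rho|^2\le CA$. For $h\ge\ell$, the usual bound on the Bessel kernel gives
\begin{equation}\label{bessel}
\int\frac{|\hat\rho|^2}{(|\xi|^2+h^{-2})^{\alpha/2}}\le C\iint\frac{e^{-c|x-x'|/h}}{|x-x'|^{N-\alpha}}\rho(x)\rho(x')\le CA(\eps^{\alpha-\beta}+h^\alpha).
\end{equation}
Indeed, the pairs at distance less than $\eps$ contribute at most $Cq\eps^{\alpha-N}$. Those at distance between $\eps$ and $\ell$ contribute at most $Aq\eps^{\alpha-N}$, and the remaining ones at most $CAh^\alpha$.

The form $D_\alpha(\rho)-D_\alpha(\rho*T_\delta)$ has multiplier at most $\min\{2\delta|\xi|^{\beta-\alpha},|\xi|^{-\alpha}\}$. Split the frequencies at a large constant and at $1/\ell$, and use \eqref{bessel} with $h=\ell$ for the highest ones. For every $\eta>0$ and large $k$, this yields
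$$D_\alpha(\rho)-D_\alpha(\rho*T_\delta)\le\eta\delta A+C_\eta\delta .$$
On the other hand, \eqref{Kt} implies
$$I_\beta\one_{B_{\bar r}^c}\ge K_{2\delta}+c\ell^{-s}\one_{B_\ell}-C\ell^{-s}\one_{B_{\bar r}}.$$
Using $\Phi(\rho*T_\delta)\ge0$ and \eqref{pairs2} with $R=1$, we arrive at
$$0\ge Z\ge y-C\delta r^sy_++(c-\eta)\delta A-C_\eta\delta .$$
Hence $y\le C\delta$ and $A\le C$. This proves the first bound in \eqref{apr}.

The second quantity in \eqref{apr} is the mass of $\{|x-x'|<\bar r\}$ for the nonnegative measure $\rho\otimes\rho-\sum_j\rho_j\otimes\rho_j$. By \eqref{pairs2}, the pairs at distance at least $\eps R$ contribute at most $Cq(\vartheta(R)+o(1))$. Any other pair involves either $\rho-\sum_j\rho_j$ or a point within distance $\eps R$ of the faces of the rescaled grid. Both have mass $o(1)$ by Lemma \ref{le:drop}, so these pairs contribute $o(q)$. It remains to let $R\to\infty$.

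\medskip
{\bf Step 3:} \emph{construction of a background.}

Choose lengths $\ell\ll R\ll h$ with $h^\alpha=o(\delta)$. Let $\tilde\rho$ be the convolution of $\rho$ with the probability density $ch^{-N}e^{-|x|/h}$. By \eqref{apr}, $\tilde\rho$ is bounded in $L^2$. It converges narrowly to $\mu$, so $\Phi(\tilde\rho)\to\Phi(\mu)=0$ by Plancherel's theorem. The form $D_\alpha(\rho-\tilde\rho)$ has multiplier at most $C|\xi|^{-\alpha}\min\{1,h|\xi|\}^4$. Since $\alpha<4$, \eqref{bessel} gives $D_\alpha(\rho-\tilde\rho)=o(\delta)$.

Let $f_k=I_{\alpha-\beta}*\tilde\rho$ and $f=I_{\alpha-\beta}*\mu$. Then $f_k\to f$ in $\cY$. To see this, split $I_{\alpha-\beta}$ into an integrable kernel and a bounded, uniformly continuous kernel in $L^{p_0}$. Narrow convergence gives convergence of the first convolution in $L^1$ and of the second one in $L^{p_0}\cap L^\infty$. The first one also converges in $L^2$, by the Riemann--Lebesgue lemma and the $L^2$ bound on $\tilde\rho$.

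As in Lemma \ref{le:obst}, the convex quadratic functional
$$\Psi(\nu)=D_\beta(\nu)+\kappa|\nu|^2-2D_\beta(f_k,\nu)$$
has a minimizer $b$ on $\cC$. It satisfies $\Psi(\nu)\ge\Psi(b)+D_\beta(\nu-b)+\kappa(|\nu|-|b|)^2$. We also have $\Phi(\nu)=\Psi(\nu)+D_\alpha(\tilde\rho)-D_\alpha(\nu-\tilde\rho)$ and $\Phi(b)\ge0$. Therefore
\begin{equation}\label{cc}
\Phi(\nu)\ge D_\beta(\nu-b)+\kappa(|\nu|-|b|)^2-D_\alpha(\nu-\tilde\rho)\qquad\text{for }\nu\in\cC.
\end{equation}
With $\nu=\tilde\rho$ we find $|b|\to1$. With $\nu=\rho$ we find
\begin{equation}\label{Hdef}
H:=D_\beta(\rho-b)-D^{\bar r}(\rho)\le Z+o(\delta).
\end{equation}
We may assume that $H/\delta$ has a limit in $[-\infty,0]$.

The variational inequality for $b$ says that $b=|b|\,\cB(f_k/|b|)$. The same argument with $\tilde\rho$ and $\nu$ replaced by $\mu$ shows that $\mu=\cB(f)$.

For $|\tau|\le R$ we have $\tilde\rho(\cdot-\tau)\le e^{R/h}\tilde\rho$. Hence $f_k(\cdot-\tau)/|b|\le f_k^\sharp:=e^{R/h}f_k/|b|$, and $f_k^\sharp\to f$ in $\cY$. Pass to a subsequence with $\sum_k\|f_k^\sharp-f\|_\cY<\infty$, and put
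$$g_J:=\Big(1+\frac1J\Big)\,\cB\Big(f+\sum_{k\ge J}|f_k^\sharp-f|\Big).$$
The map $\cB$ commutes with translations. So by Lemma \ref{le:obst}, for each $J$ and all large $k$,
\begin{equation}\label{dom}
b(\cdot-\tau)\le g_J\qquad\text{for all }|\tau|\le R .
\end{equation}
Moreover, $g_J$ is bounded in $L^2$ and tends to $\mu$ in $L^1$. Hence $\Theta(g_J)\to\Theta(\mu)$. Since $|b|\to1$, \eqref{dom} also shows that $b\to\mu$ in $L^1$, and then in $L^2$ by dominated convergence.

Let $\varphi_R$ be the uniform probability density on $B_R$. By \eqref{dom}, $b\le g_1*\varphi_R$. So for every even integrable kernel $k_0\ge0$,
\begin{equation}\label{cross}
D_{k_0}(\rho,b)\le\|k_0\|_1\|\rho*\varphi_R\|_2\|g_1\|_2\le C\|k_0\|_1 .
\end{equation}

\medskip
{\bf Step 4:} \emph{$\lim H/\delta\ge-\Xi\,\Theta(\mu)$.}

Fix $\eta>0$ and $J$. Put $t=\eta\delta$ and $g=g_J$, and let a prime denote convolution with $T_t$. The kernel $k_0=I_\beta-K_{2t}$ is nonnegative and has integral $2t$. Therefore
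$$H\ge D_{K_{2t}}(\rho-b)-D_{K_{2t}\one_{B_{\bar r}}}(\rho)-2D_{k_0}(\rho,b).$$
By \eqref{Kt}, \eqref{apr} and \eqref{cross},
\begin{equation}\label{Hp}
H\ge H_1-C\eta\delta-o(\delta),\qquad H_1:=D_\beta(\rho'-b')-\sum_jD_\beta(\rho_j').
\end{equation}
As $\sum_jD_\beta(\rho_j')\le C_\eta\delta$, it follows that $D_\beta(\rho'-b')\le C_\eta\delta$. Since $|\hat\varphi_R(\xi)|^2\le C(R|\xi|)^{-\beta}$, we get
$$\|(\rho'-b')*\varphi_R\|_2^2\le C_\eta(\ell/R)^\beta\to0.$$
Together with tightness, this shows that $\nu_k:=(\rho'-b')*\varphi_R+g'$ tends to $g$ in $L^1\cap L^2$. Along a further subsequence the errors are summable. So there is a fixed $\bar g\in L^1\cap L^2$ with $\nu_k\le\bar g$ for large $k$ and $\Theta(\bar g)\le\Theta(g)+\eta$.

We now define a random configuration. Choose $\tau$ uniformly in $B_R$. Given $\tau$, for each $j$ independently, place with probability $|\rho_j|/q$ one point with law $\rho_j'(\cdot-\tau)/|\rho_j|$. Add an independent Poisson process of intensity
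$$\frac1q\Big[\Big(\rho'-\sum_j\rho_j'\Big)(\cdot-\tau)+\big(g'-b'(\cdot-\tau)\big)+(\bar g-\nu_k)\Big],$$
which is nonnegative by \eqref{dom}. Given $\tau$, the total intensity is $\nu^\tau/q$, where
$$\nu^\tau=(\rho'-b')(\cdot-\tau)+g'+\bar g-\nu_k,$$
and the expectation of $q^2\sum_{i\ne j}I_\beta(x_i-x_j)$ is $D_\beta(\nu^\tau)-\sum_jD_\beta(\rho_j')$. Since $\E\nu^\tau=\bar g$,
$$\E D_\beta(\nu^\tau)-D_\beta(\bar g)=D_\beta(\rho'-b')-D_\beta\big((\rho'-b')*\varphi_R\big)\le D_\beta(\rho'-b').$$
Thus the configuration has intensity $\bar g/q$ and expected energy at most $D_\beta(\bar g)+H_1$. Theorem \ref{ThCP} gives $H_1\ge-(\Xi+o(1))\Theta(\bar g)\delta$. We insert this in \eqref{Hp}, and let $\eta\to0$ and $J\to\infty$.

\medskip
Combining Step 4 with \eqref{up2} and \eqref{Hdef}, we obtain $\Theta(\mu)=\Theta_*$ and
\begin{equation}\label{final}
\lim Z/\delta=\lim H/\delta=-\Xi\,\Theta(\mu).
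\end{equation}
Since $q=(1+o(1))2\kappa m_*\eps^s/e_*$, the expansion follows from \eqref{Z} and \eqref{up2}.
\end{proof}

In the plane we need one more external result.

\begin{Th}[{\cite[Section 1.2]{OAI}}]\label{ThOAI}
For every Gaussian $\cG(x)=e^{-a|x|^2}$ on $\R^2$, $a>0$, there is a real radial Schwartz function $f$ such that
$$f\le\cG,\qquad\hat f\ge0,\qquad\int f-f(0)=\sum_{z\in\A\setminus\{0\}}\cG(z).$$
\end{Th}

\begin{proof}[Proof of Theorem \ref{Th4}]
It suffices to argue along a subsequence, so we continue the previous proof. Now $q=\ell^2$. Write $x_j=x_{k,j}$. Then $cq\le|\rho_j|\le q$, and $\sum_j|\rho_j|\delta_{x_j}\to\mu$ narrowly. On $\R^2\times[0,\infty)$ consider the measures
$$\pi_k:=\frac1q\sum_{i\ne j}|\rho_i||\rho_j|\,\delta_{(x_i,\,|x_i-x_j|/\ell)},\qquad
\pi_0:=\int_{\{\mu>0\}}\mu(x)\sum_{z\in\A\setminus\{0\}}\delta_{(x,\,|z|/\sqrt{\mu(x)})}\,dx .$$
By \eqref{apr}, $\pi_k(\R^2\times[0,t])\le C(1+t)^2$. So we may assume that $\pi_k\to\pi_\infty$ vaguely. We first show that $\pi_\infty=\pi_0$.

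Let $\cG_\tau$ be the heat kernel, regarded also as a function of the distance. Then $I_\beta=\int_0^\infty\cG_\tau\,d\lambda(\tau)$, where $d\lambda=\tau^{\beta/2-1}d\tau/\Gamma(\beta/2)$. Put
$$\zeta(\tau):=\sum_{z\in\A\setminus\{0\}}\cG_\tau(z)-1,\qquad\zeta_*:=\int_0^\infty\zeta\,d\lambda .$$
The integral converges, because $\beta<2$ and $|\zeta(\tau)|\le C\min\{1,1/\tau\}$ by Poisson summation.

\medskip
{\bf Step 1:} \emph{$-\Xi\le\zeta_*$.}

Shift a rhombic block of $n$ points of $\A$ by a vector uniformly distributed in a fundamental cell $Q$. The intensity is the indicator function of a rhombus of area $n$. Let $\chi=\one_Q*\one_{-Q}$. The pair energy minus $D_\beta$ of the intensity is
$$\sum_{z\in\A}n(z)\big[I_\beta(z)\one_{z\ne0}-(I_\beta*\chi)(z)\big],$$
where $n(z)\le n$ counts the pairs with difference $z$, and $n(z)/n\to1$. Since $\chi$ is even, $\int|\cG_\tau-\cG_\tau*\chi|(z)\,d\lambda=O(|z|^{-s-2})$, which is summable over $\A$. Also $\sum_z(\cG_\tau*\chi)(z)=1$. So the displayed sum divided by $n$ tends to $\zeta_*$. The claim follows from Theorem \ref{ThCP} and scaling.

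\medskip
{\bf Step 2:} \emph{for every $\tau>0$, as measures on $\R^2$,}
\begin{equation}\label{loc}
\int_{t\ge0}\cG_\tau(t)\,\pi_\infty(dx,dt)\ge\int_{t\ge0}\cG_\tau(t)\,\pi_0(dx,dt).
\end{equation}

For $d>0$ put $e(d)=\sum_{z\in\A\setminus\{0\}}\cG_\tau(z/\sqrt d)$. Rescaling Theorem \ref{ThOAI} gives $f_d\le\cG_\tau$ with $\hat f_d\ge0$ and $d\int f_d-f_d(0)=e(d)$. Note that $f_d(0)\ge0$ and $0\le\int f_d\le1$.

Let $0\le\psi\in C_c(\R^2)$ and $\nu=\sum_j\psi(x_j)|\rho_j|\delta_{x_j}$, so that $\nu\to\psi\mu$ narrowly. Since $|\rho_j|\le q$,
$$\frac1q\sum_{i\ne j}\psi(x_i)\psi(x_j)|\rho_i||\rho_j|\,\cG_\tau\Big(\frac{x_i-x_j}\ell\Big)\ge\frac1{(2\pi)^2}\int\hat f_d(\ell\xi)|\hat\nu|^2d\xi-f_d(0)\sum_j\psi(x_j)^2|\rho_j| .$$
On the left we use the uniform continuity of $\psi$ and the growth bound on $\pi_k$. On the right we use Fatou's lemma. We obtain
$$\int\psi(x)^2\cG_\tau(t)\,d\pi_\infty\ge\int\psi^2\mu\Big(\mu\int f_d-f_d(0)\Big)dx\ge\int\psi^2\mu\big(e(d)-|\mu-d|\big)dx .$$
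So the left-hand side of \eqref{loc} dominates $\mu\,(e(d)-|\mu-d|)\,dx$ for every rational $d>0$. It therefore dominates $\mu\,e(\mu)\,dx$, which is the right-hand side.

\medskip
{\bf Step 3:} \emph{$\pi_\infty=\pi_0$.}

We have $H/\delta=\int h_k\,d\lambda$, where, with $\cG=\cG_{\tau\ell^2}$,
$$h_k(\tau)=D_\cG(\rho-b)-D_{\cG\one_{B_{\bar r}}}(\rho)=D_{\cG\one_{B_{\bar r}^c}}(\rho)-2D_\cG(\rho,b)+D_\cG(b).$$
By \eqref{apr} and \eqref{cross}, $h_k(\tau)\ge-C\min\{1,1/\tau\}$, which is $\lambda$-integrable.

Fix $\tau$. By \eqref{apr}, $\rho*\cG$ converges to $\mu$ weakly in $L^2$, while $b\to\mu$ strongly. Again by \eqref{apr}, and because the droplets have diameter $o(\ell)$,
$$D_{\cG\one_{B_{\bar r}^c}}(\rho)\ge\sum_{i\ne j}D_\cG(\rho_i,\rho_j)-o(1)=\int\cG_\tau\,d\pi_k-o(1).$$
Thus $\liminf h_k(\tau)\ge\int\cG_\tau\,d\pi_\infty-\int\mu^2$. Moreover
$$\int\cG_\tau\,d\pi_0-\int\mu^2=\int\mu^2\zeta(\tau\mu)\,dx,$$
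and the $\lambda$-integral of this expression is $\zeta_*\Theta(\mu)$. Step 1, \eqref{final} and Fatou's lemma give
$$\zeta_*\Theta(\mu)\ge-\Xi\,\Theta(\mu)\ge\zeta_*\Theta(\mu)+\int_0^\infty\Big(\int\cG_\tau\,d(\pi_\infty-\pi_0)\Big)d\lambda(\tau).$$
By Step 2 the last integrand is nonnegative. Hence $\Xi=-\zeta_*$, and \eqref{loc} is an equality for almost every $\tau$. Uniqueness of the Laplace transform gives $\pi_\infty=\pi_0$.

\medskip
{\bf Step 4:} \emph{from distances to geometry.}

Fix small $\eta,\eta'>0$. Let $x_0$ be an $L^2$-Lebesgue point of $\mu$ with $\mu(x_0)>0$, and let $a$ be the minimal distance of the lattice $\A/\sqrt{\mu(x_0)}$. The lattice $\A$ has six shortest vectors, and at most $Ct^2$ nonzero vectors of length at most $t$. So every sufficiently small open disk $B$ centred at $x_0$ satisfies
\begin{equation}\label{disk}
\pi_0\big(\overline{2B}\times[0,(1-\eta)a]\big)<\eta'\mu(B),\qquad\pi_0\big(B\times[0,(1+\eta)a)\big)>(6-\eta')\mu(B).
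\end{equation}
By Step 3, the same holds for $\pi_k$ when $k$ is large.

Put $d=a\ell$. Call two centres \emph{close} if their distance is at most $(1-\eta)d$, and \emph{neighbours} if it is less than $(1+\eta)d$. Let $N_i$ be the number of neighbours of $x_i$. By \eqref{disk}, the number $Z_B$ of close pairs in $2B$ satisfies $Z_B\le C\eta'\mu(B)/q$, and
\begin{equation}\label{six}
\sum_{x_i\in B}|\rho_i|N_i\ge(6-\eta')\mu(B).
\end{equation}

We use the following counting fact. Let $S_0$ be a set of centres within distance $2d$ of $B$, and let $t\ge1$. Then the number of pairs $(i,j)$, with $i=j$ allowed, such that $x_i$ and $x_j$ lie within distance $td$ of a common point of $S_0$ is at most $C_t(\#S_0+Z_B)$. Indeed, tile the plane by squares of side $d/4$, with occupation numbers $n_Q$. Near $B$ we have $\sum_Qn_Q(n_Q-1)\le2Z_B$. It remains to sum the inequality
$$n_Qn_{Q'}\le1+2n_Q(n_Q-1)+2n_{Q'}(n_{Q'}-1)$$
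over the pairs of squares within $Ct$ steps of a square that meets $S_0$.

Call $x_i$ \emph{crowded} if there is a close pair among $x_i$ and its neighbours. The counting fact, applied to the members of close pairs, shows that the sum of $N_i$ over the crowded centres in $B$ is at most $CZ_B$.

If $x_i$ is not crowded, the angle between any two of its neighbours is at least $\pi/3-C\eta$, so $N_i\le6$. If in addition $N_i=6$, we call $x_i$ \emph{regular}. Its neighbours then lie within $C\eta d$ of the vertices of a regular hexagon of side $d$ centred at $x_i$. Since $\sum_{x_i\in B}|\rho_i|\to\mu(B)$, \eqref{six} shows that at most $C\eta'\mu(B)/q$ centres in $B$ are not regular.

Now let $R$ and $\eta_0$ be as in the theorem. By the counting fact, and because $\mu(\partial B)=0$, all but $C_R\eta'\mu(B)/q$ of the centres $x_i\in B$ have only regular centres within distance $(2R+6)d$. For such an $x_i$ we pass from one hexagon to the next. Each new hexagon is determined up to $C\eta d$ by its centre and the previous centre. In this way we find a triangular lattice through $x_i$, with spacing $d$, each of whose points in $B_{(R+2)d}(x_i)$ lies within $C_R\eta d$ of a centre. There are no further centres in $B_{(R+1)d}(x_i)$: every point of the plane is within $d/\sqrt3$ of the lattice, so an extra centre would be close to a regular one. If $\eta$ is small in terms of $R$ and $\eta_0$, the index $i$ has the required property with $l=\ell/\sqrt{\mu(x_0)}$.

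By Vitali's covering theorem, finitely many disjoint disks as above carry $\mu$-mass at least $1-\eta'$. So for large $k$ at most $C_R\eta'/q$ indices are exceptional. Since $n_k\asymp1/q$ and $\eta'$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The condition $2<p<2+2/\beta$ means that $1<\sigma<2$. Put $S=\|\nabla u\|_2^2+D_\beta(F(u))$. Rescaling \eqref{estar} gives
$$S+\omega\|u\|_2^2\ge e_*\omega^{\sigma/2}\int F(u)\qquad\text{for every }\omega>0.$$
For $\|u\|_2^2=a$ we choose $\omega=S/a$ and use \eqref{W}. This yields $\cK_0(u)\ge\frac12S-C_aS^{2-\sigma}$. So $E(a)$ is finite and minimizing sequences are bounded.

For $t\ge1$ we have $\cK_0(tu)\le t^{2p}\cK_0(u)$. Hence $E(a')\ge(a'/a)^pE(a)$ for $a'\le a$. Since $\cK_0$ takes negative values, $E(a)/a\to-\infty$ as $a\to\infty$. If $E(a)<0$, the splitting argument of Lemma \ref{le:gs} gives a weak limit $u$ of mass $a'>0$ with
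$$E(a)\ge\cK_0(u)+(1-a'/a)^pE(a)\ge\big((a'/a)^p+(1-a'/a)^p\big)E(a).$$
Thus $a'=a$ and $u$ is a minimizer.

Any minimizer $u$ solves \eqref{eq} with a multiplier $\omega$ such that
$$\omega a=-\|\nabla u\|_2^2-pD_W(F(u))\ge-pE(a).$$
So $\omega\to\infty$ as $a\to\infty$. Every ray $\{tw:t>0\}$ with $w\in X\setminus\{0\}$ meets the sphere of mass $a$. Hence $\sup_t\cK_\omega(tw)\ge E(a)+\omega a=\cK_\omega(u)$, and $u$ is a ground state by \eqref{minmax}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFV} J. Bellazzini, R. L. Frank, N. Visciglia, \emph{Maximizers for Gagliardo--Nirenberg inequalities and related non-local problems}, Math. Ann. 360 (2014), 653--673.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BJM} J. Byeon, L. Jeanjean, M. Mari\c s, \emph{Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations 36 (2009), 481--492.

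\bibitem{CDM} J. A. Carrillo, M. G. Delgadino, A. Mellet, \emph{Regularity of local minimizers of the interaction energy via obstacle problems}, Comm. Math. Phys. 343 (2016), 747--781.

\bibitem{CK} H. Cohn, A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. 20 (2007), 99--148.

\bibitem{CGM} S. Coleman, V. Glaser, A. Martin, \emph{Action minima among solutions to a class of Euclidean scalar field equations}, Comm. Math. Phys. 58 (1978), 211--221.

\bibitem{CP} C. Cotar, M. Petrache, \emph{Next-order asymptotic expansion for $N$-marginal optimal transport with Coulomb and Riesz costs}, Adv. Math. 344 (2019), 137--233.

\bibitem{LD} \emph{Crystallization in the two-dimensional liquid drop model}, preprint, arXiv:2612.33577.

\bibitem{dMP} P. d'Avenia, J. Mederski, A. Pomponio, \emph{Nonlinear scalar field equation with competing nonlocal terms}, Nonlinearity 34 (2021); arXiv:2010.13184.

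\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

\bibitem{FP} M. Faulhuber, P. Petersen, \emph{Uniqueness of the hexagonal lattice's universal optimality}, arXiv:2611.06278.

\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}, Lett. Math. Phys. 106 (2016), 1033--1036.

\bibitem{FLS} R. L. Frank, M. Lewin, R. Seiringer, \emph{Liquid drop model for nuclear matter in the low density limit}, arXiv:2507.14012.

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, 2011.

\bibitem{KMN} H. Kn\"upfer, C. B. Muratov, M. Novaga, \emph{Low density phases in a uniformly charged liquid}, Comm. Math. Phys. 345 (2016), 141--183.

\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

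\bibitem{LLS} M. Lewin, E. H. Lieb, R. Seiringer, \emph{Floating Wigner crystal with no boundary charge fluctuations}, Phys. Rev. B 100 (2019), 035127.

\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. 57 (1977), 93--105.

\bibitem{LM} Z. Liu, V. Moroz, \emph{Limit profiles for singularly perturbed Choquard equations with local repulsion}, arXiv:2107.05065.

\bibitem{MMV} C. Mercuri, V. Moroz, J. Van Schaftingen, \emph{Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency}, Calc. Var. Partial Differential Equations 55 (2016), 146.

\bibitem{MV} V. Moroz, J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.

\bibitem{MS} C. B. Muratov, T. M. Simon, \emph{Wigner crystallization in the plane}, arXiv:2612.00414.

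\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{PS} M. Petrache, S. Serfaty, \emph{Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture}, Proc. Amer. Math. Soc. 148 (2020), 3047--3057.

\bibitem{Ruiz} D. Ruiz, \emph{On the Schr\"odinger--Poisson--Slater system: behavior of minimizers, radial and nonradial cases}, Arch. Ration. Mech. Anal. 198 (2010), 349--368.

\bibitem{Shu} R. Shu, \emph{Break of radial symmetry for a class of attractive-repulsive interaction energy minimizers}, arXiv:2412.20248.

\bibitem{SST} R. Simione, D. Slep\v cev, I. Topaloglu, \emph{Existence of ground states of nonlocal-interaction energies}, J. Stat. Phys. 159 (2015), 972--986.

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

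\end{thebibliography}
\end{document}
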